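\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{ThI}{Theorem I (1991)}
\newtheorem*{ThII}{Theorem II (2009)}
\newtheorem*{ThIII}{Theorem III (2018)}
\newtheorem*{ThIV}{Theorem IV (Tolsa)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\abpe}{\operatorname{abpe}}
\newcommand{\ntlim}{\operatorname*{nt-lim}}

\begin{document}

\title[Plemelj's formula and nontangential limits]{Sharp Forms of Plemelj's Formula and of the Aleman--Richter--Sundberg Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

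\begin{abstract}
Akeroyd, Conway and Yang proved Plemelj's formula for an arbitrary measure, off a set of small analytic capacity, and deduced the Aleman--Richter--Sundberg theorem on $P^t(\mu)$. We characterize the exceptional sets by a criterion of Wiener type. We then prove the Aleman--Richter--Sundberg theorem and its converse for every $0<t<\infty$, with the exact boundary asymptotics of the point evaluations. We also answer the closing question of Akeroyd, Conway and Yang.
\end{abstract}
\maketitle

\section{\textbf{Introduction}}

We write $\D$ for the open unit disk, $\T$ for its boundary, $m$ for normalized length on $\T$ and $m_2$ for area. Let $\mu$ be a finite positive measure carried by a compact set $K\subset\mathbb C$, let $0<t<\infty$, and put $\|f\|^t=\int|f|^t d\mu$. The closures in $L^t(\mu)$ of the polynomials and of $\Rat(K)$, the rational functions with poles off $K$, are $P^t(\mu)$ and $R^t(K,\mu)$. Set
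\[
\Lambda(\lambda)=\inf\{\|p\|^t: p \text{ a polynomial},\ p(\lambda)=1\}.
\]
When $\Lambda(\lambda)>0$, evaluation at $\lambda$ extends to $P^t(\mu)$ with norm $\Lambda(\lambda)^{-1/t}$. The points near which $\Lambda$ is bounded away from $0$ form the set $\abpe(P^t(\mu))$ of \emph{analytic bounded point evaluations}. The space is \emph{irreducible} if it contains no nontrivial characteristic function. An \emph{invariant subspace} is a closed subspace $\M$ with $z\M\subseteq\M$, and its \emph{index} is $\dim\M/z\M$. The one generated by $f_1,f_2,\dots$ is $[f_1,f_2,\dots]$. For a measure $\sigma$, $d\sigma/dm$ is the density of the absolutely continuous part of $\sigma|_\T$, and $h=d\mu/dm$.

Three earlier theorems form the background. The first is due to J. Thomson \cite{Th}.

\begin{ThI}
For $1\le t<\infty$, $P^t(\mu)$ is the direct sum of an $L^t$ space and of irreducible spaces $P^t(\mu_i)$, each $\mu_i$ being carried by the closure of the simply connected region $\abpe(P^t(\mu_i))$.
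\end{ThI}

The second, by A. Aleman, S. Richter and C. Sundberg \cite{ARS09}, settled a conjecture of J. Conway and L. Yang \cite{CY98}.

\begin{ThII}
Let $1\le t<\infty$ and let $\mu$ be carried by $\overline\D$, with $P^t(\mu)$ irreducible, $\abpe(P^t(\mu))=\D$ and $\mu(\T)>0$. Then each $f\in P^t(\mu)$ has nontangential limit $f(\zeta)$ at $\mu$-a.e.\ $\zeta\in\T$, and each nonzero invariant subspace has index one.
\end{ThII}

For $1<t<\infty$ they also proved a converse: if $\mu(\T)=0$, some invariant subspace has index greater than one. In addition, they showed that the nontangential lower limit of $\Lambda(\lambda)/(1-|\lambda|^2)$ is a.e.\ at least a constant multiple of $h$. For $t=2$ this quotient is also studied in \cite{ARS07}, and L. Yang \cite{Y} carried these results over to certain spaces $R^t(K,\mu)$.

J. Akeroyd, J. Conway and L. Yang \cite[Theorem 3.6]{ACY} derived Theorem~II from the following result, in which $\gamma$ is analytic capacity.

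\begin{ThIII}
The Cauchy transform of any finite, compactly supported measure obeys Plemelj's formula at a.e.\ $\zeta\in\T$, provided that one omits from the nontangential approach sets $E_\delta(\zeta)\subseteq\overline{B(\zeta,\delta)}$ with $\gamma(E_\delta(\zeta))=o(\delta)$.
\end{ThIII}

Conway and Yang \cite{CY19} extended this to one-sided approach to Lipschitz graphs, again with $o(\delta)$. X. Tolsa \cite{To18} proved a jump formula on rectifiable sets for truncated transforms.

In Section 2 we find the optimal form of Theorem III, on any rectifiable Jordan curve. A single exceptional set serves almost all $\zeta$, and in each nontangential region its capacity within $B(\zeta,\delta)$ is integrable against $d\delta/\delta^2$. Conversely, every open set with this property is exceptional for some measure.

In Sections 3 and 4 we complete Theorem II. For $\mu$ on $\overline\D$, let $\Delta\subseteq\T$ be a Borel set of greatest $\mu$-measure with $L^t(\mu|_\Delta)\subseteq P^t(\mu)$, and let $\Sigma=\{\zeta\in\T\setminus\Delta: h(\zeta)>0\}$.

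\begin{theorem}\label{main}
Let $0<t<\infty$ and let $\mu$ be any finite positive measure on $\overline\D$.

(a) For $m$-a.e.\ $\zeta\in\T$,
\[
\ntlim_{\lambda\to\zeta}\frac{\Lambda(\lambda)}{1-|\lambda|^2}=h(\zeta)\chi_\Sigma(\zeta).
\]

(b) Each $f\in P^t(\mu)$ has nontangential limit $f(\zeta)$ at a.e.\ $\zeta\in\Sigma$.

\noindent If $P^t(\mu)$ is irreducible and $\abpe(P^t(\mu))=\D$, then also $\mu|_\T=hm$, $\Sigma=\{h>0\}$ a.e., and the following hold.

(c) Some $f\in P^t(\mu)$ is nontangentially unbounded at a.e.\ $\zeta\in\T\setminus\Sigma$.

(d) If $\mu(\T)>0$, every nonzero invariant subspace has index one. If $\mu(\T)=0$, every nonzero invariant subspace contains invariant subspaces of each index $1,2,\dots,\infty$.
\end{theorem}

Part (a) gives the sharp constant in the estimate of \cite{ARS09}, and it needs no hypothesis on $\mu$. The other parts extend the known results to $t<1$, and extend their converses to $t\le1$. In particular, (d) supplies the case $t=1$ of the index dichotomy, which \cite{ARS09} proves for $t>1$. Theorem \ref{quot} answers \cite[Question 3.11]{ACY}.

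\section{\textbf{Boundary Values of Cauchy Transforms}}

For a finite complex measure $\nu$ of compact support, put
\[
\CC_\epsilon\nu(z)=\int_{|w-z|>\epsilon}\frac{d\nu(w)}{w-z},\qquad
\CC_*\nu=\sup_{\epsilon>0}|\CC_\epsilon\nu|,\qquad \CC\nu=\lim_{\epsilon\to0}\CC_\epsilon\nu .
\]
The limit exists off a set of zero capacity \cite[Corollary 3.1]{ACY}, and statements about $\CC\nu$ refer to points where it exists. The function $\CC_*\nu$ is lower semicontinuous. Indeed, $\CC_\epsilon\nu(z)$ is right continuous in $\epsilon$, and it is continuous at $z$ whenever $|\nu|(\partial B(z,\epsilon))=0$.

Let $\Gamma$ be a rectifiable Jordan curve with arc length $s$ and inner unit normal $n$. Put $d(z)=\operatorname{dist}(z,\Gamma)$ and
\[
X_\alpha(\zeta)=\{z:|z-\zeta|<\alpha d(z)\},\qquad
\CC^\pm\nu=\CC\nu\mp\pi\,\overline{n}\,\frac{d\nu}{ds}.
\]
At a.e.\ $\zeta\in\Gamma$ there is a tangent, and nontangential approach means approach within some $X_\alpha(\zeta)$. Near such a $\zeta$, the inner ($+$) and outer ($-$) parts of $X_\alpha(\zeta)$ lie in the cones
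\begin{equation}\label{cone}
\pm\operatorname{Re}\big((z-\zeta)\overline{n(\zeta)}\big)>|z-\zeta|/(2\alpha).
\end{equation}
We use the following results; see \cite{To03}, \cite[Proposition 4.16]{To14} and \cite[Theorem~1.1]{To18}.

\begin{ThIV}
There is an absolute constant $A$ such that:

(1) $\gamma(\bigcup_iE_i)\le A\sum_i\gamma(E_i)$ for every sequence of Borel sets;

(2) $\gamma(\{\CC_*\nu>a\})\le A\|\nu\|/a$ for $a>0$.

\noindent Moreover:

(3) for $\alpha>1$ and a.e.\ $\zeta\in\Gamma$, we have $\CC_{|\lambda-\zeta|/(4\alpha)}\nu(\lambda)\to\CC^\pm\nu(\zeta)$ as $\lambda\to\zeta$ in the cone \eqref{cone}.
\end{ThIV}

Call a Borel set $E$ \emph{thin at} $\zeta\in\Gamma$ if
\begin{equation}\label{thin}
\int_0^1\gamma\big(E\cap X_\alpha(\zeta)\cap B(\zeta,\delta)\big)\frac{d\delta}{\delta^2}<\infty\quad\text{for every }\alpha>1 .
\end{equation}
The model is minimal thinness in potential theory \cite{AE}. Since the capacity in \eqref{thin} increases with $\delta$, thinness forces it to be $o(\delta)$.

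Fix a Whitney covering of $\{0<d\le1\}$ by disks $B_j=B(z_j,r_j)$ centered in that set, with $r_j=d(z_j)/10$ and with the disks $5B_j$ of bounded overlap. Then $r_j\to0$. Given $E$, put
\begin{gather*}
\gamma_j=\gamma(E\cap2B_j),\qquad J_\alpha(\zeta)=\{j:|z_j-\zeta|<\alpha r_j\},\\
W_\alpha(\zeta)=\sum_{j\in J_\alpha(\zeta)}\gamma_j/r_j .
\end{gather*}

\begin{lemma}\label{whit}
$E$ is thin at $\zeta$ if and only if $W_\alpha(\zeta)<\infty$ for all $\alpha$. If $\sum_j\gamma_j<\infty$, then $E$ is thin at a.e.\ point of $\Gamma$.
\end{lemma}

\begin{proof}
On $B_j$ we have $9r_j<d<11r_j$. So if $B_j$ meets $X_\alpha(\zeta)\cap B(\zeta,\delta)$, then $j\in J_{12\alpha}(\zeta)$ and $r_j<\delta$. By Theorem IV(1), the integral in \eqref{thin} is at most $AW_{12\alpha}(\zeta)$. Conversely, if $j\in J_\alpha(\zeta)$, then $2B_j\subseteq X_{\alpha+2}(\zeta)\cap B(\zeta,(\alpha+2)r_j)$. Only boundedly many such $j$ have $r_j$ in a given dyadic interval, so \eqref{thin} gives $W_\alpha(\zeta)<\infty$.

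The sets $\Gamma_N=\{\zeta: s(B(\zeta,r))\le Nr\text{ for all }r\}$ exhaust $\Gamma$ up to a null set. Since $\int_{\Gamma_N}W_\alpha\,ds\le2N\alpha\sum_j\gamma_j$, the last assertion follows.
\end{proof}

\begin{theorem}\label{plem}
(a) For every $\nu$ there is an open set $E$, thin at a.e.\ point of $\Gamma$, with the following property. For a.e.\ $\zeta\in\Gamma$, $\CC\nu(\lambda)\to\CC^\pm\nu(\zeta)$ as $\lambda\to\zeta$ nontangentially off $E$, from inside $(+)$ or outside $(-)$.

(b) Let $E$ be any open set. There are a measure $\nu$ and a set $\mathcal N$ of area zero with the following property. For a.e.\ $\zeta$ at which $E$ is thin, $\operatorname{Re}\CC\nu(\lambda)\to+\infty$ as $\lambda\to\zeta$ nontangentially in $E\setminus\mathcal N$.
\end{theorem}

\begin{proof}
(a) Let $\nu_j=\nu|_{4B_j}$. Since $\sum\|\nu_j\|<\infty$, there are positive $\eta_j\to0$ with $\sum\|\nu_j\|/\eta_j<\infty$. Put
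\[
E=\bigcup_j\big(B_j\cap\{\CC_*\nu_j>\eta_j\}\big).
\]
Each $B_i$ meets boundedly many $2B_j$, so Theorem IV(1),(2) give $\sum\gamma_j<\infty$. Thus $E$ is thin a.e. Let $\lambda\in X_\alpha(\zeta)\cap B_j\setminus E$ and $\epsilon=|\lambda-\zeta|/(4\alpha)$. Then $\epsilon<3r_j$, and so
\[
|\CC\nu(\lambda)-\CC_\epsilon\nu(\lambda)|=|\CC\nu_j(\lambda)-\CC_\epsilon\nu_j(\lambda)|\le2\eta_j .
\]
As $\lambda\to\zeta$ we have $j\to\infty$. Now apply Theorem IV(3) for each integer $\alpha\ge2$.

(b) For positive integers $\alpha,N$, let $G_{\alpha,N}=\{\zeta\in\Gamma:W_{2\alpha}(\zeta)\le N\}$. Let $I_{\alpha,N}$ be the set of $j$ with $s(G_{\alpha,N}\cap B(z_j,2\alpha r_j))\ge r_j$. Then
\[
\sum_{j\in I_{\alpha,N}}\gamma_j\le\int_{G_{\alpha,N}}W_{2\alpha}\,ds<\infty .
\]
If $j\in J_\alpha(\zeta)$, then $B(z_j,2\alpha r_j)\supseteq B(\zeta,\alpha r_j)$. Hence, at a density point $\zeta$ of $G_{\alpha,N}$, all but finitely many $j\in J_\alpha(\zeta)$ belong to $I_{\alpha,N}$. Delete finitely many indices from each $I_{\alpha,N}$ so that the sum above is less than $2^{-\alpha-N}$, and let $I$ be the union of what remains. Then $\sum_{j\in I}\gamma_j<\infty$. For a.e.\ $\zeta$ at which $E$ is thin, each $J_\alpha(\zeta)\setminus I$ is finite.

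Choose $a_j\ge1$ with $a_j\to\infty$ and $\sum_{j\in I}a_j\gamma_j<\infty$. Put $U=E\cap\bigcup_{j\in I}B_j$, which we may assume nonempty, and $a=\sum_{j\in I}a_j\chi_{B_j}$. It suffices to find $\nu$ with $\operatorname{Re}\CC\nu\ge a$ a.e.\ on $U$. We do so by duality, in the spirit of Davie and \O ksendal \cite{DO}.

Let $0\le\phi\in C_c^\infty(U)$ and $u=\CC(\phi m_2)$. Take smooth functions $0\le\psi_j\le1$, compactly supported in $2B_j$, with $\psi_j=1$ on $B_j$ and $|\nabla\psi_j|\le C/r_j$. Vitushkin's localization formula
\[
\CC(\psi_j\phi m_2)=\psi_ju+\pi^{-1}\CC(u\,\bar\partial\psi_j\,m_2)
\]
shows that the left side is bounded by $C\|u\|_\infty$. It is analytic off a compact subset of $E\cap2B_j$, so $\int_{B_j}\phi\,dm_2\le C\gamma_j\|u\|_\infty$. Summing, we get $\int a\phi\,dm_2\le L\|u\|_\infty$, with $L$ independent of $\phi$.

Let $D\supseteq U$ be a closed disk, so that $\|u\|_\infty=\max_D|u|$. The functions $u$ with $\int a\phi\,dm_2=1$ form a convex subset of $C(D)$ at positive distance from $0$. By the Hahn--Banach theorem, some measure $\nu$ on $D$ satisfies $\operatorname{Re}\int u\,d\nu\le-1$ for all of them. Fubini's theorem gives $\int u\,d\nu=-\int\phi\,\CC\nu\,dm_2$. Therefore $\int\phi\,(\operatorname{Re}\CC\nu-a)\,dm_2\ge0$ for every $\phi$ as above, which is what we needed.
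\end{proof}

The exceptional set cannot be avoided even for radial approach.

\begin{corollary}\label{radial}
There is a measure $\nu$ with $\limsup_{r\uparrow1}|\CC\nu(r\zeta)|=\infty$ for a.e.\ $\zeta\in\T$.
\end{corollary}

\begin{proof}
The four-corner Cantor set has capacity zero and projects onto an interval in a suitable direction (see \cite{To14}). Finitely many small copies of it, mapped by $e^{iz}$, give a compact set of capacity zero in $\{1-2^{-k}<|z|<1\}$ that meets every radius. By outer regularity it has a neighborhood $U_k$ in this annulus with $\sum_j\gamma(U_k\cap2B_j)<2^{-k}$. Apply Lemma \ref{whit} and Theorem \ref{plem}(b) to $\bigcup_kU_k$. Almost every radius meets $\mathcal N$ in a set of length zero.
\end{proof}

\section{\textbf{Boundary Values in $P^t(\mu)$ and $R^t(K,\mu)$}}

We prove Theorem \ref{main}(a),(b) in the wider setting of $R^t(K,\mu)$, where $K\subseteq\overline\D$. Taking $K=\overline\D$ gives $P^t(\mu)$. In this section $\Lambda$ and $\Delta$ are defined with $\Rat(K)$ in place of the polynomials. Put
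\[
S_\alpha(\zeta)=\{z\in\D:|z-\zeta|<\alpha(1-|z|)\},\qquad w(\lambda)=\frac{\Lambda(\lambda)}{1-|\lambda|^2}.
\]
Let $T_K$ be the Borel set of those $\zeta\in\T$ near which every $S_\alpha(\zeta)$ is contained in $K$, and let $\Sigma=\{\zeta\in T_K\setminus\Delta:h(\zeta)>0\}$.

The Borel sets $Z\subseteq\T$ with $L^t(\mu|_Z)\subseteq R^t(K,\mu)$ are closed under countable unions, so $\Delta$ exists. They include all $m$-null sets, because the powers of a disk algebra function peaking on a compact null set converge to its characteristic function. Hence $\mu|_{\T\setminus\Delta}\ll m$.

\begin{theorem}\label{limit}
Let $0<t<\infty$. At a.e.\ $\zeta\in T_K$, $w$ has nontangential limit $h(\zeta)\chi_\Sigma(\zeta)$. Each $f\in R^t(K,\mu)$ has nontangential limit $f(\zeta)$ at a.e.\ $\zeta\in\Sigma$.
\end{theorem}

For a finite positive measure $\sigma$ on $\overline\D$, set
\[
Q\sigma(\lambda)=\int\frac{1-|\lambda|^2}{|1-\bar\lambda z|^2}\,d\sigma(z).
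\]
Fatou's theorem and a lemma of Kriete and Trent \cite{KT} give
\begin{equation}\label{KT}
\ntlim Q\sigma=d\sigma/dm\quad\text{a.e.\ on }\T .
\end{equation}
Evaluating $f(z)\big((1-|\lambda|^2)/(1-\bar\lambda z)\big)^{2/t}$ at $\lambda$, we see that
\begin{equation}\label{basic}
w(\lambda)|f(\lambda)|^t\le Q(|f|^t\mu)(\lambda)\qquad(f\in R^t(K,\mu),\ w(\lambda)>0).
\end{equation}
We also use a consequence of \cite[Lemma B]{ARS09}. There are absolute constants $\epsilon_1,C_1$ such that, if $q$ is analytic near a closed disk $B$ of center $\lambda$ and radius $\rho$, then
\begin{equation}\label{LB}
\gamma(E\cap B)<\epsilon_1\rho\quad\Longrightarrow\quad|q(\lambda)|\le C_1\operatorname*{ess\,sup}_{B\setminus E}|q| .
\end{equation}
The essential supremum is taken with respect to area.

Our first lemma replaces duality when $t<1$. It is a change of density, a device familiar from Maurey's factorization theory \cite{Ma}. Let $\tau=\max(t,1)$. For $F\in L^t(\mu)$ with $F\ge1$, let $d\mu_F=F^{t-\tau}d\mu$. Note that $F\in L^\tau(\mu_F)$.

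\begin{lemma}\label{dens}
$R^\tau(K,\mu_F)$ is continuously contained in $R^t(K,\mu)$. Any finite subset of $R^t(K,\mu)$ lies in $R^\tau(K,\mu_F)$ for some $F$.
\end{lemma}

\begin{proof}
Only $t<1$ needs proof. H\"older's inequality gives $\|u\|^t\le(\int|u|\,d\mu_F)^t(\int F^td\mu)^{1-t}$. Given $f_1,\dots,f_N$, choose $q_{i,n}\in\Rat(K)$ with $\sum_{i,n}\|f_i-q_{i,n}\|^t<\infty$, and put $F^t=1+\sum_{i,n}|f_i-q_{i,n}|^t$. Then $\int|f_i-q_{i,n}|\,d\mu_F\le\|f_i-q_{i,n}\|^t\to0$.
\end{proof}

The next lemma is a version of the local estimates in \cite{ARS09}.

\begin{lemma}\label{local}
Let $\nu$ be a measure on $K$ that annihilates $\Rat(K)$, and let $b=d\nu/dm$. For a.e.\ $\zeta\in T_K$ with $b(\zeta)\ne0$ and every $\alpha$, there is $\delta>0$ such that
\[
|q(\lambda)|\le\frac{C}{|b(\zeta)|}\,Q(|q\nu|)(\lambda)
\]
for all $q\in\Rat(K)$ and $\lambda\in S_\alpha(\zeta)\cap B(\zeta,\delta)$.
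\end{lemma}

\begin{proof}
Take $E$ from Theorem \ref{plem}(a), with $\Gamma=\T$. Since $\CC\nu=0$ off $\overline\D$, we have $\CC^-\nu=0$ a.e., and hence $\CC^+\nu(\zeta)=\bar\zeta b(\zeta)$ a.e.

Let $B$ be the closed disk of center $\lambda$ and radius $\rho=(1-|\lambda|)/2$. It lies in $S_{2\alpha+1}(\zeta)$. So for $\lambda$ near $\zeta$ we have $B\subseteq K$, $\gamma(E\cap B)<\epsilon_1\rho/(2A)$, and $|\CC\nu|\ge|b(\zeta)|/2$ a.e.\ on $B\setminus E$.

Put $q_1=q\cdot\big((1-|\lambda|^2)/(1-\bar\lambda z)\big)^2$ and $M=Q(|q\nu|)(\lambda)$, so that $\|q_1\nu\|\le4\rho M$. The set $E'=\{\CC_*(q_1\nu)>8A^2M/\epsilon_1\}$ has capacity at most $\epsilon_1\rho/(2A)$. Since $\nu$ annihilates the difference quotients of $q_1$, we have $q_1\CC\nu=\CC(q_1\nu)$ a.e.\ on $B$. Apply \eqref{LB} to $q_1$ and $E\cup E'$.
\end{proof}

\begin{lemma}\label{pos}
For a.e.\ $\zeta\in\Sigma$, the lower limit of $w$ at $\zeta$ within $S_2(\zeta)$ is positive.
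\end{lemma}

\begin{proof}
Let $I_\lambda$ be the open arc $\{\zeta:\lambda\in S_2(\zeta)\}$. For $\lambda$ near $\T$ its length is comparable to $1-|\lambda|$. Let $O_k$ be the union of the $I_\lambda$ with $\lambda\in K$, $1-1/k<|\lambda|<1$ and $w(\lambda)<4^{-k}$. The lemma fails exactly on $Z=\Sigma\cap\bigcap_{k\ge2}O_k$. Suppose that $m(Z)>0$.

For each $k$, select disjoint arcs $I_{\lambda_{k,i}}$ from those defining $O_k$, whose fivefold dilates cover $O_k$. Choose $q_{k,i}\in\Rat(K)$ with
\[
|q_{k,i}(\lambda_{k,i})|^t=2^k,\qquad\|q_{k,i}\|^t\le2^{-k}(1-|\lambda_{k,i}|^2).
\]
Then $F=(1+\sum_{k,i}|q_{k,i}|^t)^{1/t}$ belongs to $L^t(\mu)$.

Some $g\in L^\tau(\mu_F)^*$ annihilates $\Rat(K)$ and does not vanish a.e.\ on $Z$. Otherwise every bounded function carried by $Z$ would lie in $R^\tau(K,\mu_F)\subseteq R^t(K,\mu)$, contrary to the maximality of $\Delta$. Put $\nu=g\mu_F$. Then $\int F\,d|\nu|<\infty$. Since $\mu|_Z\ll m$, the density $b=d\nu/dm$ is nonzero on a subset of $Z$ of positive measure.

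Take $\zeta$ in this subset at which Lemma \ref{local} holds and \eqref{KT} holds for $F|\nu|$. For an absolute constant $\alpha$ and every $k$, some $\lambda_{k,i}$ lies in $S_\alpha(\zeta)$. For large $k$ these points satisfy
\[
2^{k/t}\le C|b(\zeta)|^{-1}Q(F|\nu|)(\lambda_{k,i}).
\]
The right side is bounded, a contradiction.
\end{proof}

The sharp constant comes from the positive harmonic function
\[
U_q(\lambda)=\int\frac{1-|\lambda z|^2}{|1-\bar\lambda z|^2}\,|q(z)|^t\,d\mu(z),
\]
whose mean on each circle $|\lambda|=r<1$ is $\|q\|^t$. Below, $\mathcal P$ denotes the Poisson integral.

\begin{lemma}\label{maj}
For a.e.\ $\zeta\in\Sigma$,
\[
|q(\lambda)|^t\le\big(h(\zeta)^{-1}+o(1)\big)U_q(\lambda)
\]
as $\lambda\to\zeta$ nontangentially, uniformly for $q\in\Rat(K)$.
\end{lemma}

\begin{proof}
Fix a rational $\beta>0$. By Lemma \ref{pos}, the set $\Sigma\cap\{h\ge\beta\}$ is, up to a null set, a countable union of compact sets $G\ne\T$ of the following kind: for some $k$, the open set
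\[
\Omega=\bigcup_{\xi\in G}S_2(\xi)\cap\{|z|>1-1/k\}
\]
lies in $K$, and $w\ge1/k$ on $\Omega$. By \eqref{basic}, $|q|^t\le kU_q$ on $\Omega$.

Let $\omega=\mathcal P[\chi_{\T\setminus G}]$. If $z\in\D\setminus\Omega$, then either $|z|\le1-1/k$, or the arc $\{\xi:|\xi-z/|z||<1-|z|\}$ misses $G$. Hence $\omega>c$ on $\D\setminus\Omega$ for some $c\in(0,1)$. The open set $V=\{\omega<c\}$ therefore satisfies $\overline V\subseteq\Omega\cup G$.

Choose $L>0$ with $ke^{-Lc}\le1/\beta$, and let $O$ be a neighborhood of $G$ in $\T$ on which $q$ is bounded. The function
\[
v=e^{-L\omega}|q|^t-\beta^{-1}U_q-\mathcal P[\chi_{O\setminus G}|q|^t]
\]
is subharmonic in $V$, and $v\le0$ on $\partial V\cap\D$. Since $U_q\ge\beta\,\mathcal P[\chi_G|q|^t]$, we also have $v\le|q|^t-\mathcal P[\chi_O|q|^t]$, which tends to $0$ at every point of $G$. So $v\le0$ in $V$. Letting $O$ shrink to $G$, we obtain
\[
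|q|^t\le\beta^{-1}e^{L\omega}U_q\quad\text{in }V .
\]
At a.e.\ $\zeta\in G$, $\omega\to0$ nontangentially. Finally let $\beta$ increase to $h(\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
If $\lambda\in\D$ and $w(\lambda)>0$, then evaluation at $\lambda$ annihilates $\chi_\Delta$, because $\chi_\Delta/(z-\lambda)\in R^t(K,\mu)$. So \eqref{basic} with $f=1-\chi_\Delta$, together with \eqref{KT}, shows that the nontangential upper limit of $w$ is at most $h\chi_\Sigma$ a.e.\ on $T_K$.

For the lower bound, let $\zeta$ satisfy Lemma \ref{maj}. Let $\lambda_n=e^{i\theta_n-\delta_n}\to\zeta$ nontangentially, with $w(\lambda_n)\to\ell<\infty$. Since $1-|\lambda_n|^2\sim2\delta_n$, there are $q_n\in\Rat(K)$ with $q_n(\lambda_n)=1$ and $\|q_n\|^t/\delta_n\to2\ell$. Put $\Psi_n(u)=q_n(e^{i(\theta_n+\delta_nu)})$. As $u$ ranges over a compact subset of the upper half-plane, the points $e^{i(\theta_n+\delta_nu)}$ tend to $\zeta$ nontangentially. So Lemma \ref{maj} gives, for each $R$ and locally uniformly in $y>0$,
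\[
\int_{-R}^R|\Psi_n(x+iy)|^tdx\le\Big(\frac1{h(\zeta)}+o(1)\Big)\frac{2\pi}{\delta_n}\|q_n\|^t\longrightarrow\frac{4\pi\ell}{h(\zeta)} .
\]
A subsequence therefore converges locally uniformly to a function $\Psi$ in the Hardy space $H^t$ of the half-plane, with $\Psi(i)=1$ and $\|\Psi\|_{H^t}^t\le4\pi\ell/h(\zeta)$. Every such function satisfies $|\Psi(i)|^t\le\|\Psi\|_{H^t}^t/(4\pi)$; to see this, remove the Blaschke factor and use the reproducing kernel of $H^2$. Hence $\ell\ge h(\zeta)$.

Finally, apply \eqref{basic} and \eqref{KT} to $f-c$ for all $c\in\mathbb Q+i\mathbb Q$. At a.e.\ $\zeta\in\Sigma$, the nontangential upper limit of $|f(\lambda)-c|$ is at most $|f(\zeta)-c|$. Let $c\to f(\zeta)$.
\end{proof}

\begin{remark}
Thomson's alternative also survives for $t<1$: either $P^t(\mu)=L^t(\mu)$ or $\abpe(P^t(\mu))\ne\emptyset$. Suppose that the latter fails. For each rational disk $B$ choose polynomials $p_{B,n}$ with $\sup_B|p_{B,n}|\to\infty$, in such a way that $\sum_{B,n}\|p_{B,n}\|^t<\infty$. If $F^t=1+\sum|p_{B,n}|^t$, they are bounded in $L^1(\mu_F)$. So $P^1(\mu_F)=L^1(\mu_F)$ by Theorem I, and $P^t(\mu)$ contains all bounded Borel functions.
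\end{remark}

\section{\textbf{Invariant Subspaces}}

From now on $\mu$ is carried by $\overline\D$, $P^t(\mu)$ is irreducible and $\abpe(P^t(\mu))=\D$. Since $\chi_\Delta$ belongs to $P^t(\mu)$ and evaluates to $0$, we have $\mu(\Delta)=0$. Thus $\mu|_\T=hm$ and $\Sigma=\{h>0\}$ a.e. By Theorem \ref{limit}, each $f\in P^t(\mu)$ is determined by the analytic function that it induces on $\D$.

By the maximum principle, the operators $R_\lambda f=(f-f(\lambda))/(z-\lambda)$ are bounded on $P^t(\mu)$, locally uniformly for $\lambda\in\D$. In particular $z\M$ is closed. If $\M\ne\{0\}$, then $z\M\ne\M$, as one sees from the order of vanishing at $0$.

In \cite[Questions 3.10 and 3.11]{ACY} it is noted that $[f,g]$ has index one if $f$ and $g$ have nontangential limits on a set of positive measure, and a milder condition is requested. The next theorem gives one, and shows that no weaker condition on $f/g$ will do. Part (a) adapts the argument of \cite[Theorem 3.2]{ARS09}. Conditions of this kind on quotients go back to \cite{ARS02, ARS07}.

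\begin{theorem}\label{quot}
Let $\varphi$ be meromorphic in $\D$.

(a) Suppose that $\varphi$ has finite nontangential limits on a set of positive measure. If $f,g\in P^t(\mu)$, $g\neq0$ and $f/g=\varphi$, then $[f,g]$ has index one.

(b) Otherwise there are a measure $\mu$ as above, with $t=2$, and functions $f,g\in P^2(\mu)$ such that $f/g=\varphi$ and $[f,g]$ has index two.
\end{theorem}

\begin{proof}
(a) By the Luzin--Privalov uniqueness theorem \cite{CL}, the hypothesis is symmetric in $f$ and $g$ when $f\ne0$. So we may assume that $\varphi$ is analytic at $0$. Choose $F$ with $f,g\in P^\tau(\mu_F)$. This space also has all points of $\D$ as analytic bounded point evaluations. Let $k\in L^\tau(\mu_F)^*$ annihilate all polynomial multiples of $f$ and $g$, and put $\nu=k\mu_F$. The function
\[
\Phi(\lambda)=\int\big(R_\lambda f-\varphi(\lambda)R_\lambda g\big)\,d\nu
\]
is analytic wherever $\varphi$ is, meromorphic in $\D$, and equal a.e.\ to $\CC(f\nu)-\varphi\,\CC(g\nu)$.

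Let $b=d\nu/dm$. The measures $f\nu$ and $g\nu$ annihilate the polynomials. So, as in Lemma \ref{local}, at a.e.\ $\zeta$ where $\varphi$ has a finite limit $\varphi(\zeta)$, the function $\Phi$ tends to $\bar\zeta b(\zeta)\big(f(\zeta)-\varphi(\zeta)g(\zeta)\big)$ nontangentially, off a thin set and a set of area zero. This value is $0$ a.e., by Theorem \ref{limit}. Now \eqref{LB} removes the exceptional sets, and $\Phi\equiv0$ by the uniqueness theorem.

From $\Phi(0)=0$, the Hahn--Banach theorem and Lemma \ref{dens}, we get $R_0f-\varphi(0)R_0g\in[f,g]$. That is, $f-\varphi(0)g\in z[f,g]$. So the closed subspace $z[f,g]+\mathbb Cg$ is all of $[f,g]$.

(b) By Plessner's theorem \cite{CL}, both $0$ and $1$ are cluster values of $\varphi$ in $S_2(\zeta)$ for a.e.\ $\zeta$. For each $k$ and each of these two values, choose finitely many points in $\{|\lambda|>1-1/k\}$ at which $\varphi$ is within $1/k$ of that value, and whose arcs $I_\lambda$ cover $\T$ up to measure $2^{-k}$. After a small perturbation, all these points form a sequence with $0<|\lambda_1|<|\lambda_2|<\dots\to1$, on which $\varphi$ is bounded. For $p,q\in H^\infty$, Fatou's theorem gives
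\[
\sup_j|(p\varphi+q)(\lambda_j)|\ge\max(\|q\|_\infty,\|p+q\|_\infty).
\]
We now argue as in \cite{BSZ}. The map $(p,q)\mapsto((p\varphi+q)(\lambda_j))_j$ is weak$^*$ continuous and bounded below, so its preadjoint is onto. Thus $p(0)$ and $q(0)$ are $\ell^1$ combinations of these values. By the Schwarz inequality, there are summable $b_j>0$ with
\begin{equation}\label{two}
|p(0)|^2+|q(0)|^2\le\sum_jb_j|(p\varphi+q)(\lambda_j)|^2 .
\end{equation}

Write $\varphi=f_0/g_0$, with $f_0,g_0$ analytic and without common zeros, and put $H(r)=\sum_n(|\hat f_0(n)|+|\hat g_0(n)|)r^n$. Let $\sigma_j$ be normalized length on $|z|=|\lambda_{j-1}|$, where $\lambda_0=\lambda_1/2$. We choose $\epsilon_j>0$ and $k_j=A_j(z/\lambda_j)^{N_j}$ inductively. Let $D_j=1+\sum_{i<j}\sup_\D|k_i|$, and define $A_j>0$ by $\epsilon_jA_j^2|g_0(\lambda_j)|^2=b_j$. Take $\epsilon_j$ so small that
\[
\epsilon_jD_j^2\big(1+H(|\lambda_j|)\big)^2\le2^{-j}\quad\text{and}\quad A_j\ge2D_j .
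\]
Then take $N_j$ so large that $|k_j|\le2^{-j}$ for $|z|\le|\lambda_{j-1}|$.

Put $\mu=\sum\epsilon_j(\sigma_j+\delta_{\lambda_j})$ and $k=\sum k_j$. The circles make $P^2(\mu)$ irreducible, with $\abpe(P^2(\mu))=\D$. The Taylor polynomials of $f_0$ and $g_0$ are dominated by $H(|z|)\in L^2(\mu)$, so $f_0,g_0\in P^2(\mu)$. The sum $\sum_i|k_i|$ is at most $D_j$ on the support of $\sigma_j$, and at most $3A_j/2$ at $\lambda_j$. Its products with $f_0$ and $g_0$ therefore lie in $L^2(\mu)$. By dominated convergence, $f=kf_0$ and $g=kg_0$ belong to $P^2(\mu)$.

Finally $|k(\lambda_j)|\ge A_j/2$, so \eqref{two} yields $|p(0)|^2+|q(0)|^2\le4\|pf+qg\|^2$ for all polynomials $p,q$. Thus $f$ and $g$ are independent modulo $z[f,g]$.
\end{proof}

The use of interpolation to produce subspaces of large index comes from \cite{HRS} and \cite{ARS09}. We shall need interpolation on only one circle at a time, and this is available for every $t$. For $0<\rho<1$, let $r_N=\rho^{1/N}$, $Y_N=\{\lambda:\lambda^N=\rho\}$ and $A_N(p)=N^{-1}\sum_{\lambda\in Y_N}|p(\lambda)|^t$.

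\begin{lemma}\label{circ}
There are $\rho$, $N_0$ and $C$, depending only on $t$, such that:

(i) $\sum_{\lambda\in Y_N}\Lambda(\lambda)|f(\lambda)|^t\le C\|f\|^t$ for $f\in P^t(\mu)$;

(ii) any values $y_\lambda$ on $Y_N$ are taken by a polynomial $p$ with $\|p\|^t\le C\sum\Lambda(\lambda)|y_\lambda|^t$;

(iii) if $N_1\ge N_0$ and $N_{j+1}\ge2N_j$, then $|p(0)|^t\le C\sum_j4^{-j}A_{N_j}(p)$ for every polynomial $p$.
\end{lemma}

\begin{proof}
We first fix $\rho$. Let $\delta=r_{2N}-r_N$, so that $N\delta\to\frac12\log(1/\rho)$ as $N\to\infty$. Each $z$ with $|z|=r_N$ is within $\pi/N$ of its nearest point $\lambda\in Y_N$, and $\pi/N\le\delta/4$ if $\rho$ is small and $N$ is large. Cauchy's estimate and the subharmonicity of $|p|^t$ give
\[
|p(z)-p(\lambda)|^t\le\frac{C_t}{(N\delta)^t}\cdot\frac1{\pi\delta^2}\int_{B(z,\delta)}|p|^tdm_2 .
\]
Let $M(r)=\int|p(r\zeta)|^tdm(\zeta)$, an increasing function of $r$. Averaging over $z$, we obtain
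\[
M(r_N)\le2^tA_N(p)+2^tC_t(N\delta)^{-t}M(r_{2N}).
\]
Choose $\rho$ and $N_0$ so that the last coefficient is at most $1/4$ for $N\ge N_0$. Since $|p(0)|^t\le M(r_{N_1})$ and $M$ is bounded on $[0,1]$, iteration gives (iii).

The polynomials $\ell_\lambda(z)=N^{-1}\sum_{k=0}^{N-1}(z/\lambda)^k$ equal $1$ at $\lambda$ and vanish on the rest of $Y_N$. On $\overline\D$,
\[
\sum_{\lambda\in Y_N}|\ell_\lambda(z)|^2=N^{-1}\sum_{k=0}^{N-1}|z/r_N|^{2k}\le\rho^{-2}.
\]
Put $L_\lambda=\ell_\lambda^\kappa$, for an integer $\kappa\ge\max(2,2/t)$. Then $\sum|L_\lambda|$ and $\sum|L_\lambda|^t$ are at most $C$ on $\overline\D$. Summing the inequalities $\Lambda(\lambda)|f(\lambda)|^t\le\|fL_\lambda\|^t$ gives (i).

For (ii), choose polynomials $p_\lambda$ with $p_\lambda(\lambda)=1$ and $\|p_\lambda\|^t\le2\Lambda(\lambda)$. Then $p=\sum y_\lambda L_\lambda p_\lambda$ takes the required values, and $|p|^t\le C^t\sum|y_\lambda p_\lambda|^t$ on $\overline\D$.
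\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
We choose polynomials $p_k$ and integers $N_k$ inductively. Let $c_k=k+\sum_{l<k}\sup_\D|p_l|$ and let $\eta>0$. By part (a), there is $N_k\ge k$ such that, for all $\zeta\in\T\setminus\Sigma$ outside a set of measure $2^{-k}$, a point of $Y_{N_k}$ nearest to $\zeta$ satisfies $w<\eta$. These nearest points lie in $S_\alpha(\zeta)$ for a fixed $\alpha$.

By Lemma \ref{circ}(ii), some $p_k$ equals $c_k$ on $Y_{N_k}\cap\{w<\eta\}$ and has $\|p_k\|^t\le Cc_k^t\eta$. Take $\eta$ so small that $\|p_k\|\le2^{-k}$ and $|p_k|\le2^{-k}$ on all earlier $Y_{N_l}$. Then $f=\sum p_k$ satisfies $|f|\ge k-1$ at the chosen points of $Y_{N_k}$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(d)]
Let $\mu(\T)>0$, and let $f,g$ be nonzero members of $\M$. By part (b) and the uniqueness theorem, $f/g$ has finite nontangential limits a.e.\ on $\Sigma$. By Theorem \ref{quot}(a), $f$ and $g$ are dependent modulo $z\M$. So $\M$ has index one.

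Now let $\mu(\T)=0$. If $g\ne0$, multiplication by $g$ maps $P^t(|g|^t\mu)$ isometrically onto $[g]$. The measure $|g|^t\mu$ satisfies our standing hypotheses, by the maximum principle on circles free of zeros of $g$. So it is enough to find subspaces of each index in $P^t(\mu)$ itself. Lemma \ref{circ}(i), with $f=z^N$, gives
\begin{equation}\label{small}
\sum_{\lambda\in Y_N}\Lambda(\lambda)\le C\rho^{-t}\|z^N\|^t\longrightarrow0 .
\end{equation}

Partition the positive integers into infinite sets $I_1,I_2,\dots$, and put $\epsilon_k=2^{-j}$ if $k$ is the $j$th element of its set. We construct $N_k$ and functions $f_i\in P^t(\mu)$ such that, for $\lambda\in Y_{N_k}$,
\begin{equation}\label{data}
f_i(\lambda)=\chi_{I_i}(k)\Big(\frac{\epsilon_k}{N_k\Lambda(\lambda)}\Big)^{1/t}.
\end{equation}
Start with $f_{i,0}=0$. Suppose that $f_{i,k-1}$ are disk algebra functions, all but finitely many zero, that satisfy \eqref{data} on $Y_{N_1},\dots,Y_{N_{k-1}}$. Let $B$ be the finite Blaschke product vanishing on these sets. By \eqref{small}, we can choose $N_k\ge2N_{k-1}$ so large that $|B|\ge1/2$ on $Y_{N_k}$ and
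\[
\max_i\sup_\D|f_{i,k-1}|^t\sum_{\lambda\in Y_{N_k}}\Lambda(\lambda)\le2^{-k}.
\]
Lemma \ref{circ}(ii) provides polynomials $p_{i,k}$, all but finitely many zero, such that $f_{i,k}=f_{i,k-1}+Bp_{i,k}$ satisfies \eqref{data} on $Y_{N_k}$ as well, and
\[
\|f_{i,k}-f_{i,k-1}\|^t\le C\big(2^{-k}+\epsilon_k\chi_{I_i}(k)\big).
\]
For fixed $i$, every positive power of the right side is summable in $k$. So $f_{i,k}$ converges in $P^t(\mu)$ to a function $f_i$ satisfying \eqref{data}.

Let $f=\sum_ip_if_i$ be a finite sum with polynomial coefficients. For $k\in I_i$, \eqref{data} and Lemma \ref{circ}(i) give
\[
\epsilon_kA_{N_k}(p_i)=\sum_{\lambda\in Y_{N_k}}\Lambda(\lambda)|f(\lambda)|^t\le C\|f\|^t .
\]
Applying Lemma \ref{circ}(iii) to the subsequence $(N_k)_{k\in I_i}$, we find that
\[
|p_i(0)|^t\le C\sum_j4^{-j}2^j\|f\|^t .
\]
Thus $f\mapsto p_i(0)$ extends to a continuous linear functional on $\M=[f_1,f_2,\dots]$. It vanishes on $z\M$ and takes the value $\delta_{il}$ at $f_l$. Hence $\M$ has infinite index. Likewise $[f_1,\dots,f_n]$ has index at least $n$, and therefore exactly $n$, since it has $n$ generators.
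\end{proof}

Corollary \ref{radial} concerns one prescribed direction at each boundary point. We have not been able to decide what happens for a typical direction, a matter that appears to be tied to Vitushkin's problem on analytic capacity and Favard length.

\begin{question}
Given $\nu$, does Plemelj's formula hold, with no exceptional set, along almost every line through almost every point of $\Gamma$?
\end{question}

\end{document}
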